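\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Des}{Des}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\tW{\widetilde{W}}
\def\tU{\widetilde{U}}
\def\cT{\mathcal{T}}
\def\fg{\mathfrak{g}}
\def\fn{\mathfrak{n}}
\def\fc{\mathfrak{c}}

\title[Piecewise locally symmetric manifolds]{Piecewise locally symmetric manifolds: a short proof of asphericity and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen Phan showed that reflecting the Borel--Serre compactification of a locally symmetric space in its faces gives aspherical manifolds. For irreducible pieces of dimension greater than two, she also showed that the outer automorphism group of the fundamental group is realized by homeomorphisms. We give a short proof of both statements. The pieces are recognized using finitely many trees, and the homeomorphisms are given by one formula, which averages Mostow isometries. The proof uses no complexes of groups, no $\CAT(0)$ complexes and no classification of twists.
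\end{abstract}
\maketitle

\section{Introduction}

The reflection group trick of Davis \cite{Davis83} assembles copies of a manifold with corners into a manifold without boundary. In \cite{NP}, Nguyen Phan applied it to compactified locally symmetric spaces and called the results \emph{piecewise locally symmetric manifolds}. The purpose of this paper is to give a simpler proof of her two main theorems.

\medskip
\textbf{Asphericity.} The first theorem places no restriction on the pieces.

\begin{theorem}[Asphericity]\label{asphericity}
Every piecewise locally symmetric manifold is aspherical.
\end{theorem}

The proof in \cite{NP} shows that a complex of groups is nonpositively curved, using Moussong's lemma, and then applies the developability theorem. Davis \cite[Section 3]{Davis12} treated the case of a finite reflection group by lifting the mirrors to the universal cover of a piece. We use the same lift, for an arbitrary Coxeter group, and then attach chambers in order of length as in \cite{Davis83}. The method of this part is therefore Davis's. Written out directly, it takes about a page, and it supplies the coordinates that we need for rigidity.

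\medskip
\textbf{Rigidity.} The main simplification concerns the second theorem.

\begin{theorem}[Rigidity/Nielsen realization]\label{rigidity}
Let $M$ be a piecewise locally symmetric manifold, compact or not, of dimension $n>2$ and with irreducible pieces. There is a homomorphism
\[\rho\colon \Out(\pi_1(M))\longrightarrow \Homeo(M)\]
such that $\rho(\alpha)$ induces $\alpha$ for every $\alpha$. In particular $\rho$ is injective, and every self homotopy equivalence of $M$ is homotopic to a homeomorphism.
\end{theorem}

The proof in \cite{NP} first shows that automorphisms preserve the pieces. In $\Q$-rank at least two, this combines Farb's theorem on generation by nilpotent subgroups \cite{Farb} with a study of angles in a $\CAT(0)$ complex. The remaining cases are referred to two other papers \cite{NPcusp,NPrank1}. The group $\Out(\pi_1(M))$ is then analyzed in terms of twists and turns, and the Mostow isometries of the pieces are corrected by isotopies until they fit together.

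Our proof has two steps. First, we color the walls of the universal cover so that each color gives a tree. The group of a piece virtually fixes a vertex in each tree, and a chamber that minimizes the total distance to these vertices is fixed. Second, the Mostow isometries of the chambers around any corner lie in one coset of a vector group, so they can be averaged. The resulting formula \eqref{formula} respects composition, and so it gives the homeomorphisms and the homomorphism $\rho$ at the same time. The $\Q$-rank plays no role in either step.

As in \cite{NP}, we rely on arithmeticity, the Borel--Serre construction and strong rigidity. In place of Farb's theorem we use Margulis's theorem that higher rank lattices have property (FA).

Several ideas are borrowed. Trees dual to disjoint walls appear in \cite{DJ}, and property (FA) is used for pieces of $\Q$-rank one in \cite{NPrank1}. Lemma~\ref{rankone} is a special case of a theorem of Belegradek \cite[Lemma 1.2]{Belegradek}; we include a short proof, by the familiar argument that the limit set of an edge group must separate the sphere at infinity. The collars, and the use of straight lines in the center of a unipotent radical, come from \cite{NP}.

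\medskip
Section~\ref{sec:compact} collects what we need about lattices, and Section~\ref{sec:def} defines the manifolds. Theorem~\ref{asphericity} is proved in Section~\ref{sec:asph}. Section~\ref{sec:aut} shows that automorphisms permute the chambers, and Section~\ref{sec:rig} completes the proof of Theorem~\ref{rigidity}.

\section{Compactifications of locally symmetric spaces}\label{sec:compact}

Let $X$ be a symmetric space of noncompact type, and let $\Gamma<\Isom(X)$ be a torsion-free lattice that is not cocompact. We normalize the metric by the Killing form $\kappa$ of the Lie algebra $\fg$ of $\Isom(X)$, so that $\Isom(X)=\Aut(\fg)$. Define a manifold with corners $D$ as follows.
\begin{itemize}
\item In real rank one, $D$ is the complement in $X$ of an invariant family of open horoballs with disjoint closures, one at each parabolic fixed point.
\item If $\Gamma$ is irreducible of higher real rank, then it is an arithmetic lattice in a $\Q$-simple adjoint group with real Lie algebra $\fg$ \cite{Margulis,Morris}. In this case $D$ is the Borel--Serre partial compactification of $X$ \cite{BS}.
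\item If $\Gamma$ is reducible, $D$ is the product of these spaces over the irreducible factors, a cocompact factor contributing its symmetric space.
\end{itemize}
The group $\Gamma$ acts freely and properly on $D$, and $Y=\Gamma\backslash D$ is the compactification of $\Gamma\backslash X$.

Let $D_a$, $a\in A$, be the \emph{facets} of $D$, that is, its closed strata of codimension one. Put $D_T=\bigcap_{a\in T}D_a$ and $D_\emptyset=D$, and let $A(x)=\{a: x\in D_a\}$. We call $T\subset A$ a \emph{simplex} if $D_T\ne\emptyset$. Theorem~\ref{asphericity} needs only the following property.

\begin{enumerate}
\item[(a)] If $T$ is a simplex, then $D_T$ is contractible. A finite set of facets that meet pairwise is a simplex.
\end{enumerate}

In real rank one the facets are disjoint horospheres, and (a) is clear. In the Borel--Serre case the facets correspond to the maximal proper rational parabolic subgroups $P_a$. The set $T$ is a simplex exactly when $P_T=\bigcap_{a\in T}P_a$ is parabolic, and then the interior of $D_T$ is a Euclidean space \cite[\S\S5, 7]{BS}. The simplices thus form the rational Tits building, and buildings are flag complexes \cite[Exercise 4.50]{AB}. Finally, (a) passes to products.

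For the rest of this section, $\Gamma$ is irreducible and $\dim X>2$. In real rank one, let $P_a$ be the stabilizer of the center of the horosphere $D_a$. For a nonempty simplex $T$, let $N_T$ be the real unipotent radical of $P_T$. Let $\Gamma_a$ be the stabilizer of $a$ in $\Gamma$, let $\Gamma_T=\bigcap_{a\in T}\Gamma_a$, and let $\Gamma^+$ be the normalizer of $\Gamma$ in $\Isom(X)$. We use three standard results.

\begin{enumerate}
\item[(b)] Every automorphism of $\Gamma$ is conjugation by a unique element of $\Gamma^+$ (strong rigidity \cite{Mostow,Prasad,Margulis}).
\item[(c)] The group $\Gamma\cap N_T$ is a lattice in $N_T$, and hence is Zariski dense in $N_T$ \cite{Raghunathan,Morris}.
\item[(d)] An irreducible lattice in a connected semisimple Lie group with finite center, no compact factors and real rank at least two fixes a vertex whenever it acts on a tree without inversions \cite{MargulisFA}.
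\end{enumerate}

The group $\Gamma^+$ acts on $D$, and $N_T$ acts continuously on $D_T$. In real rank one these actions are restrictions of the action on $X$, once the horoballs are chosen invariant under the lattice $\Gamma^+$. In higher rank they are its continuous extensions. Indeed, an element of $\Gamma^+$ maps a Zariski dense set of rational points to rational points, so it is a $\Q$-automorphism and extends to $D$. The face $D_T$ is covered by the corners $X(P)$ with $P\subset P_T$, and $N_T\subset P(\R)$ acts on each of them, preserving its strata \cite[\S\S5, 7]{BS}. Consequently an isometry in $\Gamma^+N_T$ maps $D_T$ homeomorphically onto a face, compatibly with composition.

\begin{lemma}\label{facets}
A finite index subgroup of $\Gamma$ fixes no facet. A finite index subgroup of $\Gamma_a$ fixes no facet other than $a$.
\end{lemma}

\begin{proof}
The first claim follows from the Borel density theorem. In real rank one, the second holds because a parabolic isometry fixes only one point at infinity. In higher rank, suppose that a finite index subgroup of $\Gamma_a$ fixes $b$. Let $B\subset P_a$ be a minimal rational parabolic, with unipotent radical $N$. By (c), $N\subset P_b$. The group $(P_b\cap B)N$ is a rational parabolic \cite[4.4]{BT} contained in both $B$ and $P_b$, so $B\subset P_b$ by minimality. These subgroups $B$ generate $P_a$, so $a=b$.
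\end{proof}

Let $V_T$ be the centralizer of $\Gamma_T$ in $\Isom(X)$, and let $V_\emptyset=1$.

\begin{lemma}\label{vector}
For a nonempty simplex $T$, the group $V_T$ is the exponential of a linear subspace of the center of the Lie algebra $\fn$ of $N_T$.
\end{lemma}

\begin{proof}
Choose a Cartan involution $\theta$ and an element $H\in\fg$ with $\theta H=-H$, such that $\fn$ is the sum of the positive eigenspaces of $\ad H$. The sum $\theta\fn$ of the negative eigenspaces is dual to $\fn$ under $\kappa$. The subalgebra generated by $\fn$ and $\theta\fn$ is an ideal. It is all of $\fg$, because $\fg$ is simple in real rank one, and in higher rank $\fg$ is $\Q$-simple and $\fn$ is defined over $\Q$. Hence
\begin{equation}\label{determined}
\text{an automorphism of $\fg$ that fixes $H$ and every element of $\fn$ is trivial.}
\end{equation}

The centralizer $\fc$ of $\fn$ in $\fg$ is spanned by eigenvectors of $\ad H$. Let $\xi\in\fc$ satisfy $[H,\xi]=\lambda\xi$. If $\lambda=0$, then $\xi=0$ by \eqref{determined} applied to $\exp(s\ad\xi)$, $s\in\R$. If $\lambda<0$, then $\theta\xi\in\fn$, so $0=\kappa(H,[\xi,\theta\xi])=\lambda\kappa(\xi,\theta\xi)$, and again $\xi=0$. Thus $\fc$ is the center of $\fn$, and $\ad H$ is invertible on it.

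Let $\alpha\in V_T$. By (c), $\alpha$ fixes $\fn$ pointwise, so $\alpha H-H\in\fc$. Choose $\xi\in\fc$ with $[\xi,H]=\alpha H-H$. Then $\exp\xi$ agrees with $\alpha$ on $H$ and on $\fn$, so $\alpha=\exp\xi$ by \eqref{determined}. Finally, for $\xi\in\fc$, the element $\exp\xi$ centralizes $\Gamma_T$ exactly when $\Gamma_T$ fixes $\xi$. This is a linear condition.
\end{proof}

So $V_T$ is a vector group, and $V_J$ is a linear subspace of $V_T$ when $J\subset T$. For $g\in\Gamma^+$, conjugation by $g$ is a linear isomorphism $V_T\to V_{gT}$.

\section{The reflection group trick and piecewise locally symmetric manifolds}\label{sec:def}

Let $S$ be the finite set of facets of $Y$, and let $\tau\colon A\to S$ be the projection. As in \cite{NP}, $Y$ is a nice manifold with corners, which means that $\tau$ is injective on each simplex. For $y\in Y$, let $S(y)$ be the set of facets containing $y$. Let $(W,S)$ be any Coxeter system, with matrix $m$, such that all the special subgroups $W_{S(y)}$ are finite. Put
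\[U=(W\times Y)/\!\sim,\qquad (w,y)\sim(wu,y)\ \text{ for } u\in W_{S(y)}.\]
This is a manifold on which $W$ acts properly. Near each point, the stabilizer acts as a finite linear reflection group \cite[Proposition 10.1.10]{Davis}. A \emph{piecewise locally symmetric manifold} is a quotient
\[M=W'\backslash U,\]
where $W'<W$ acts freely on $U$. For example, $W'$ can be any torsion-free subgroup, of finite or infinite index.

We take the mirrors to be the facets of $Y$, as do the examples and proofs of \cite{NP} and the restatement of the definition in \cite[Section 2]{NPmin}. The text of \cite{NP} also mentions passing to the barycentric subdivision of the nerve. This corresponds to truncating the faces of $D$, which preserves (a), so our proof of Theorem~\ref{asphericity} covers that variant too.

We need a few elementary facts about Coxeter groups \cite[Chapters 3 and 4]{Davis}. They hold equally for infinite generating sets. Write $\ell$ for word length, and let $\Des(w)$ be the set of generators $s$ with $\ell(ws)<\ell(w)$.
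\begin{enumerate}
\item[(C1)] The special subgroup $W_T$ is the Coxeter group of the restricted matrix. Each coset $wW_T$ has a unique shortest element, which is its only element $v$ with $\Des(v)\cap T=\emptyset$.
\item[(C2)] The set $\Des(w)$ generates a finite group.
\item[(C3)] All reduced words $s_1\cdots s_k$ for $w$ use the same set of letters. The reflections $s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1$ of a reduced word are distinct.
\end{enumerate}

\section{Universal covers and asphericity}\label{sec:asph}

Let $\tW$ be the Coxeter group with generating set $A$ in which $ab$ has order $m(\tau a,\tau b)$ if $D_a$ meets $D_b$, and has infinite order otherwise. The group $\Gamma$ permutes $A$ and so acts on $\tW$. Put
\[E=\tW\rtimes\Gamma,\qquad \tU=(\tW\times D)/\!\sim,\qquad (w,x)\sim(wu,x)\ \text{ for }u\in\tW_{A(x)}.\]
Then $E$ acts on $\tU$ by $(u\gamma)[w,x]=[u\,\gamma(w),\gamma x]$. The sets $wD$ are the \emph{chambers}, and we identify them with the elements $w\in\tW$.

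Extend $\tau$ to a homomorphism $E\to W$ that is trivial on $\Gamma$. By (C1), $\tau$ maps $\tW_T$ isomorphically onto the finite group $W_{\tau(T)}$ for every simplex $T$. The map $[w,x]\mapsto[\tau w,\Gamma x]$ identifies $(\ker\tau)\backslash\tU$ with $U$. Therefore
\[M=\pi\backslash\tU,\qquad\text{where }\ \pi=\tau^{-1}(W')<E.\]

Let $O$ be a small open neighborhood of $x\in D$ that is disjoint from its other $\Gamma$-translates and meets only the facets in $A(x)$. Then $\tW_{A(x)}O$ is a neighborhood of $[1,x]$, and every element of $E$ outside $\tW_{A(x)}$ moves it off itself. Since $W'$ acts freely on $U$, the group $\pi$ meets every conjugate of $\tW_{A(x)}$ trivially. Hence $\tU\to M$ is a covering with deck group $\pi$.

\begin{proof}[Proof of Theorem \ref{asphericity}]
We show that $\tU$ is contractible. Call a finite set $F\subset\tW$ \emph{full} if $1\in F$ and $wa\in F$ whenever $w\in F$ and $a\in\Des(w)$. Every compact subset of $\tU$ lies in $FD$ for some full $F$. So it suffices to prove that $FD$ is contractible, which we do by induction on $|F|$. For $F=\{1\}$ this is part of (a).

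Otherwise let $w$ be a longest element of $F$. Then $F'=F\setminus\{w\}$ is full, and
\[wD\cap F'D=w\Big(\bigcup_{a\in\Des(w)}D_a\Big).\]
Indeed, the right side is contained in the left because $F$ is full. If $[w,x]\in F'D$, then $w$ is not the unique shortest element of $w\tW_{A(x)}$, so $\Des(w)$ meets $A(x)$ by (C1).

By (C2) and the definition of $\tW$, the facets in $\Des(w)$ meet pairwise. By (a), all their intersections are nonempty and contractible, so their union is contractible. Thus $FD$ is a union of two contractible polyhedra along a contractible subpolyhedron, and it is contractible.
\end{proof}

In particular, $\tU$ is the universal cover of $M$ and $\pi=\pi_1(M)$.

\section{Automorphisms of fundamental groups}\label{sec:aut}

From now on $\Gamma$ is irreducible and $n>2$. The stabilizer in $E$ of the chamber $w$ is $G_w=w\Gamma w^{-1}$, and it lies in $\pi$. If a subgroup of $\Gamma$ fixes the chamber $u$, then by (C3) it permutes the finitely many letters of $u$. So Lemma~\ref{facets} gives:
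\begin{equation}\label{fixed}
\begin{gathered}
\text{a finite index subgroup of $G_w$ fixes only the chamber $w$,}\\
\text{and $\Gamma_a$ fixes only the chambers $1$ and $a$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{chamber}
If $\phi\colon\Gamma\to\pi$ is an injective homomorphism, then a finite index subgroup of $\phi(\Gamma)$ fixes a chamber.
\end{lemma}

The proof needs a substitute for (d) in real rank one, which we give first.

\begin{lemma}\label{rankone}
Suppose that $X$ has rank one. Let a finite index subgroup $\Lambda<\Gamma$ act on a tree $\cT$ without inversions. If edge stabilizers are virtually nilpotent and no nontrivial element fixes two edges, then $\Lambda$ fixes a vertex.
\end{lemma}

\begin{proof}
Since $n>2$, a cusp subgroup of $\Lambda$ has a noncyclic nilpotent subgroup $C$ of finite index. Let $z\neq1$ be central in $C$. If $z$ had an axis in $\cT$, then $C$ would act on it by translations, and the nontrivial kernel of $C\to\Z$ would fix many edges. So the fixed set of $z$ is a vertex or an edge, and $C$ preserves it. Thus every cusp subgroup has a finite orbit and fixes a vertex. It follows that there is an equivariant map $f\colon X\to\cT$ sending each removed horoball to a vertex.

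Suppose that $\Lambda$ fixes no vertex. Being finitely generated, it contains an element $\lambda$ with an axis in $\cT$ \cite[I.6.5]{Serre}. This element lies in no cusp subgroup, so it is loxodromic on $X$, with fixed points $p_\pm\in\partial X$. Let $e$ be an edge of the axis, and let $Z\subset D$ be the preimage under $f$ of the midpoint of $e$.

The quotient $\Lambda\backslash D$ is compact, and a compact subset of $\cT$ contains only finitely many midpoints. So the stabilizer $\Lambda_e$ acts cocompactly on $Z$. Hence $Z$ accumulates in $\partial X$ only at the limit set $L$ of $\Lambda_e$, which has at most two points. Neither $p_+$ nor $p_-$ lies in $L$, since otherwise discreteness would put a nontrivial power of $\lambda$ in $\Lambda_e$.

The sphere $\partial X$ has dimension at least two, so some path in $\partial X\setminus L$ joins $p_-$ to $p_+$. Fix $x\in X$ and push this path slightly into $X$. For large $i$ we obtain a path from $\lambda^{-i}x$ to $\lambda^ix$ that misses $Z$. But $f$ sends these two points to opposite sides of $e$, a contradiction.
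\end{proof}

\begin{proof}[Proof of Lemma \ref{chamber}]
The group $W$ is finitely generated and linear, hence residually finite. Choose a homomorphism $q$ from $W$ to a finite group $Q$ that is injective on each of the finitely many subgroups $W_{S(y)}$. Give the \emph{panel} $wD_a$ the color $q\tau(waw^{-1})\in Q$.

Near any point of $\tU$, the panels make up the hyperplanes of a finite reflection group on which $q\tau$ is injective. Different hyperplanes there have different colors. So the union of the panels of color $k$ is a closed, locally flat hypersurface, and all panels in one of its components have the same reflection $waw^{-1}$. Since $\tU$ is simply connected, the graph dual to this hypersurface is a tree $\cT_k$. Each chamber $w$ determines a vertex $p_k(w)$ of $\cT_k$. Crossing a panel of color $k$ moves $p_k$ along one edge and leaves the other $p_j$ unchanged.

The group $\pi\cap\ker(q\tau)$ has finite index in $\pi$ and acts on every $\cT_k$. Choose a finite index subgroup $\Lambda<\Gamma\cap\Isom(X)^0$ that acts through $\phi$ on all these trees without inversions. We claim that $\Lambda$ fixes a vertex $v_k$ in each $\cT_k$.

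In higher rank this is (d). In real rank one the panels are disjoint, so the edges of $\cT_k$ are single panels. The stabilizer in $\pi$ of $wD_a$ is the virtually nilpotent group $w\Gamma_aw^{-1}$, because $W'$ contains no reflection. The Cayley graph of $\tW$ is now a tree whose edges are the panels. So an element of $\pi$ that preserves two panels preserves two panels of one chamber. It is then conjugate into some $\Gamma_a\cap\Gamma_b$ with $a\neq b$, which is trivial. Lemma~\ref{rankone} now gives the claim.

Choose a chamber $w$ that minimizes
\[\sum_{k\in Q} d(p_k(w),v_k).\]
Suppose that some $\lambda\in\phi(\Lambda)$ moves $w$. Take a shortest gallery from $w$ to $\lambda w$. Let $k$ be the color of its first panel, and let $e$ be the corresponding edge of $\cT_k$ at $p_k(w)$. By (C3), the gallery crosses $e$ exactly once, so $e$ separates $p_k(w)$ from $\lambda p_k(w)$. These two vertices are equidistant from $v_k$. Therefore $e$ points from $p_k(w)$ toward $v_k$, and crossing the first panel decreases the sum. This contradiction shows that $\phi(\Lambda)$ fixes $w$.
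\end{proof}

We can now describe what an automorphism does to the chambers.

\begin{lemma}\label{data}
For each $\phi\in\Aut(\pi)$ there are a unique permutation $\bar\phi$ of $\tW$ and unique isometries $g_w=g^\phi_w\in\Gamma^+$ such that
\begin{equation}\label{mostow}
\phi(w\gamma w^{-1})=\bar\phi(w)\,(g_w\gamma g_w^{-1})\,\bar\phi(w)^{-1}\qquad(w\in\tW,\ \gamma\in\Gamma).
\end{equation}
For every simplex $T$, every $v\in w\tW_T$ and every $a\in T$, they satisfy
\begin{equation}\label{local}
g_v\in g_wV_T,\qquad g_v(a)=g_w(a),\qquad \bar\phi(va)=\bar\phi(v)\,g_w(a).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{chamber}, a finite index subgroup of $\phi(G_w)$ lies in some $G_{w'}$, and a finite index subgroup of $\phi^{-1}(G_{w'})$ lies in some $G_{w''}$. By \eqref{fixed}, $w''=w$, so $\phi(G_w)$ and $G_{w'}$ are commensurable. Again by \eqref{fixed}, each chamber stabilizer is its own commensurator in $\pi$. Hence $\phi(G_w)=G_{w'}$, and $w'$ is unique. Put $\bar\phi(w)=w'$. This is a permutation, with inverse given by $\phi^{-1}$. Now (b) provides the unique $g_w$ satisfying \eqref{mostow}.

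Let $\gamma\in\Gamma_a$. It commutes with $a$ in $E$, so
\[w\gamma w^{-1}=(wa)\gamma(wa)^{-1}.\]
Apply $\phi$ to both sides and project from $E$ to $\Gamma$. This gives $g_w\gamma g_w^{-1}=g_{wa}\gamma g_{wa}^{-1}$, and so $g_{wa}\in g_wV_{\{a\}}$. The same identity shows that $\phi(w\Gamma_aw^{-1})$ fixes the chamber $\bar\phi(wa)$. By \eqref{mostow}, the group $g_w\Gamma_ag_w^{-1}=\Gamma_{g_w(a)}$ then fixes the chamber $\bar\phi(w)^{-1}\bar\phi(wa)\neq1$. By \eqref{fixed}, $\bar\phi(wa)=\bar\phi(w)\,g_w(a)$.

These conclusions hold for all $w$ and $a$. Applying the first along a word in $T$ gives $g_v\in g_wV_T$. Since $V_T\subset N_T\subset P_a$ for $a\in T$, we get $g_v(a)=g_w(a)$. The last part of \eqref{local} follows.
\end{proof}

By the uniqueness in Lemma~\ref{data},
\begin{equation}\label{cocycle}
\overline{\psi\phi}=\bar\psi\,\bar\phi,\qquad g^{\psi\phi}_w=g^\psi_{\bar\phi(w)}\,g^\phi_w\qquad(\phi,\psi\in\Aut(\pi)).
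\end{equation}

\section{Rigidity of piecewise locally symmetric manifolds}\label{sec:rig}

The isometries $g_w$ of neighboring chambers need not agree on their common face. To make room for interpolation we attach collars. Let
\[D'=\{(x,t)\in D\times[0,1]^A : x\in D_{\supp t}\},\qquad D'_a=\{(x,t)\in D':t_a=1\}.\]
The group $\Gamma^+$ acts on $t$ by permuting coordinates. The space $\Gamma\backslash D'$ is obtained from $Y$ by attaching a collar to each facet in turn. Each facet already has an inner collar compatible with the other facets, given by the flow of an inward vector field tangent to them. So attaching the collars does not change $Y$, and there is a $\Gamma$-equivariant homeomorphism $D\to D'$ taking each $D_a$ to $D'_a$.

We fix such a homeomorphism. The points of $\tU$ are then classes $[w,x,t]$, with the identifications generated by
\[[w,x,t]=[wa,x,t]\quad\text{when } t_a=1.\]

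Given $w$ and $t$ with $\supp t$ contained in a simplex $T$, define a probability measure on the finite set $w\tW_T$ by
\[\mu_{w,t}=\sum_{J\subset T}\ \prod_{a\in J}t_a\prod_{a\in T\setminus J}(1-t_a)\ \cdot\ \big(\text{uniform measure on } w\tW_J\big).\]
It is continuous in $t$ and does not depend on the choice of $T$. If $t_a=1$, then only sets $J$ containing $a$ contribute, so $\mu_{wa,t}=\mu_{w,t}$.

\begin{proof}[Proof of Theorem \ref{rigidity}]
Let $\phi\in\Aut(\pi)$. By \eqref{local}, the isometries $g_v$ with $v\in w\tW_T$ lie in the coset $g_wV_T$, which is an affine space by Lemma~\ref{vector}. Let $g_{w,t}=g_{w,t}^\phi$ be their barycenter with respect to $\mu_{w,t}$. Explicitly,
\[g_{w,t}=g_w\exp\Big(\sum_v\mu_{w,t}(v)\log(g_w^{-1}g_v)\Big).\]
Define
\begin{equation}\label{formula}
\hat\phi\,[w,x,t]=[\,\bar\phi(w),\ g_{w,t}\,x,\ g_wt\,].
\end{equation}

\emph{The map $\hat\phi$ is well defined and continuous.} The isometry $g_{w,t}\in g_wN_T$ carries $D_T$ onto $D_{g_wT}$. So \eqref{formula} defines a continuous map on each of the closed sets $\{w\}\times D_T\times[0,1]^T$. These sets form a locally finite cover of $\tW\times D'$, and the maps agree on overlaps. Suppose that $t_a=1$. Then $g_{wa,t}=g_{w,t}$, because the two measures agree. By \eqref{local}, we also have $g_{wa}t=g_wt$ and $\bar\phi(wa)=\bar\phi(w)g_w(a)$. The $g_w(a)$-coordinate of $g_wt$ is $1$. Hence $[w,x,t]$ and $[wa,x,t]$ have the same image.

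\emph{The assignment $\phi\mapsto\hat\phi$ respects composition.} Let $\psi\in\Aut(\pi)$, and write $g=g^\phi_w$ and $h=g^\psi_{\bar\phi(w)}$. By \eqref{local}, $\bar\phi$ maps $w\tW_J$ bijectively onto $\bar\phi(w)\tW_{gJ}$ for each $J\subset T$. So it carries $\mu_{w,t}$ to $\mu_{\bar\phi(w),gt}$. The multiplication map
\[hV_{gT}\times gV_T\longrightarrow hgV_T,\qquad (hz',gz)\longmapsto hg\,(g^{-1}z'g)\,z,\]
is affine, so it preserves barycenters. Averaging the identity $g^{\psi\phi}_v=g^\psi_{\bar\phi(v)}g^\phi_v$ against $\mu_{w,t}$ therefore gives
\[g^{\psi\phi}_{w,t}=g^\psi_{\bar\phi(w),\,gt}\ g^\phi_{w,t}.\]
Together with \eqref{cocycle}, this says that $\widehat{\psi\phi}=\hat\psi\hat\phi$.

\emph{Inner automorphisms give deck transformations.} If $\phi$ is conjugation by $u\gamma\in\pi$, then $\bar\phi(w)=u\,\gamma(w)$ and $g_w=\gamma$ for all $w$. Thus $\hat\phi$ is the deck transformation $u\gamma$. In particular, the identity automorphism gives the identity map.

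We have shown that $\Aut(\pi)$ acts on $\tU$ by homeomorphisms, with conjugation by $e\in\pi$ acting as $e$. It follows that $\hat\phi\,e\,\hat\phi^{-1}=\phi(e)$ for all $e\in\pi$. So $\hat\phi$ descends to a homeomorphism of $M$ that induces the outer class of $\phi$ and depends only on that class. This defines $\rho$.

Finally, $M$ is aspherical by Theorem~\ref{asphericity}. Hence a self homotopy equivalence inducing $\alpha\in\Out(\pi)$ is homotopic to the homeomorphism $\rho(\alpha)$.
\end{proof}

\end{document}
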